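\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbf{Z}}
\def\1{\mathbf{1}}
\def\SC{\mathcal{S}}
\def\FC{\mathcal{F}}
\def\EC{\mathcal{E}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\si{\sigma}
\def\om{\omega}
\def\la{\lambda}

\newcommand{\Pf}{\par\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\Step}[1]{\par\smallskip\noindent{\em Step #1.}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{ANNIHILATING CONTINUOUS-TIME RANDOM WALKS (CTRW), LAST VISITORS
AND THE EXACT LAW OF SUBDIFFUSIVE DECAY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact long-time density is found for continuous-time random walks
(CTRW) that annihilate in pairs, each particle carrying its own clock
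with waiting times of infinite mean. The result holds in all
dimensions $d\ge 3$, and also for stable-type jumps of index $\al<d$.
Neither weak interaction nor low density is assumed. The decay is
governed by a nonlinear fractional equation that differs from the
fractional law of mass action, and the survivors obey a new arcsine
law.
\end{abstract}

\paragraph{Running Head:} Annihilating CTRW.

\section{Introduction}\label{sec1}

Put a particle at each site of $\Z^d$, independently with probability
$\theta\in(0,1)$, and let the particles perform independent
continuous-time random walks (CTRW) in the sense of \cite{MW}. Thus a
particle waits a time distributed as $T$, makes a jump with law $p$,
draws a new waiting time, and so on, all these variables being
independent. When a particle jumps to an occupied site, both particles
disappear. Let $\rho(t)$ be the probability that the origin is
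occupied at time $t$. We assume the following throughout.

\begin{itemize}
\item[(A)] The law $p$ is symmetric, $p(0)=0$, and its convolution
powers satisfy $\sup_x p_k(x)\le Ck^{-1-a}$ for some $a\in(0,1)$.
\item[(B)] The variable $T$ has a bounded density $f$, its tail
$\bar F(t)=P(T>t)$ is positive, and
$tf(t)/\bar F(t)\to\be\in(0,1)$ as $t\to\infty$.
\end{itemize}

Condition (A) holds for every genuinely $d$-dimensional symmetric walk
with $p(0)=0$ if $d\ge3$ (see \cite{Sp}), and for such walks attracted
to a non-degenerate $\al$-stable law with $\al<d$. Let $\ga>0$ be the
probability that the walk never returns to its starting point.

The limit theory of a single CTRW is well developed. The limits are
Markov processes subordinated by hitting times, and they solve
fractional equations. See \cite{MS}, the paper of Kolokoltsov
\cite{Ko} on position dependent walks, which was our starting point,
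and the survey \cite{BT}. A basic question is what becomes of this
description when the walkers react. For simple random walks with
exponential waiting times of mean one, the theorems of Bramson and
Griffeath \cite{BG} and Arratia \cite{Ar} give
$\rho(t)\sim 1/(2\ga t)$ in $d\ge3$. Their proofs use duality, and the
alternative method of van den Berg and Kesten \cite{BK} uses
correlation inequalities. Neither tool is available when the particles
carry their own non-exponential clocks. For waiting times of infinite
mean, the physics literature offers approximations through the number
of distinct sites visited \cite{BKZ}, fractional equations in one
dimension \cite{YL}, \cite{YRL}, and a mean field theory for the
different model of traps attached to sites \cite{SYRL}. We know of no
rigorous determination of even the order of $\rho(t)$.

We shall prove that
\begin{equation}\label{main}
\rho(t)\sim\frac{\Gamma(1-\be)\,\Gamma(1+\be/2)}
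{\ga\,\Gamma(1-\be/2)}\,\bar F(t),\qquad t\to\infty .
\end{equation}
Moreover, the time of the last jump of a survivor, divided by $t$, is
asymptotically Beta$(\be/2,1-\be)$. For a free walker the
Dynkin--Lamperti law gives Beta$(\be,1-\be)$.

Here is the heuristic reason. Every collision involves one moving and
one resting particle. Hence half of the logarithmic decay of $\rho$ is
due to being hit at rest, and a site stays unvisited during $(s,t]$
with probability $\sqrt{\rho(t)/\rho(s)}\approx(s/t)^{\be/2}$. A site
is occupied when its last visitor is still waiting there, and averaging
over the time of the last visit gives \eqref{main}. In analytic terms,
$y=\rho^{-1/2}$ solves $y\,d^\be y/dt^\be={\rm const}$. That reactions
must be coupled to the age of the particles is familiar in physics
\cite{VR}, \cite{SSS}. The main difficulty is to prove spatial
homogeneity, since particles at rest are not mixed by the motion.

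Section \ref{sec2} constructs the system and describes the effect of
deleting one particle. Section \ref{sec3} proves a last visitor
formula, which is our substitute for duality. Section \ref{sec4} shows
that there are no large empty regions. In Section \ref{sec5} the visits
to a site are shown to be conditionally Poisson. This gives a closed
fractional equation for their random intensity, and in Section
\ref{sec6} an $L^1$ contraction forces this intensity to be
deterministic. The main theorem is deduced in Section \ref{sec7}.

We use the following notation. The {\em age} of a particle is the time
since its last jump, or since time $0$ if it has not jumped. An
{\em arrival} at $x$ is a jump of a living particle to $x$. It is a
{\em landing} if $x$ was empty and a {\em collision} otherwise. We write
$\Lambda(s,t]$ for the mean number of arrivals at $0$ in $(s,t]$, and
$V(s,t)$ for the probability that there are none. We put
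$n(t)=1/\bar F(t)$, which by (B) is regularly varying of index $\be$.
The letters $c,C$ denote positive constants, and $\om(\ep)$ denotes any
quantity that tends to $0$ with $\ep$. We use freely that, by
translation invariance, a mean number of events per site can be
computed by assigning each event either to its own site or to the site
of the responsible particle at a fixed time.

\section{The particle system and its defects}\label{sec2}

Give each particle a free trajectory, defined for all times. Let
$\FC_t$ be generated by the initial configuration and the free
trajectories up to time $t$. Two trajectories {\em meet} when one of
them jumps to the current site of the other.

Consider chains of distinct particles $i_0,\dots,i_k$, with $i_0$
given, in which consecutive members meet at strictly monotone times in
$[0,t]$. Each meeting is caused by a jump of one of two particles. Once
this jump and the displacements are specified, the starting point of
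the next member is determined. Each particle supplies at most two of
these jumps, and the renewal density is bounded on $[0,t]$ by some $B$.
So the mean number of chains is at most $2(2Bt)^k/k!$, and a.s.\ each
particle is linked by monotone chains to finitely many others. Its fate
up to time $t$ is therefore the same in all sufficiently large finite
subsystems. This defines the annihilating system $\SC$. It also defines
the dynamics for any subcollection of the trajectories, or of pieces of
them.

In an interval of length $t$ that begins at a stopping time, a free
particle of any age makes on average at most $n(t)$ jumps. Indeed, the
count stops at the first new waiting time that exceeds $t$. Hence
\begin{equation}\label{flux}
\Lambda(s,t]\le\rho(s)\,n(t-s).
\end{equation}

\begin{prop}\label{young}
For small $\ep>0$ and $u\ge u(\ep)$, the density at time $u$ of
particles of age at most $\ep u$ is at most $\om(\ep)\rho(u/2)$.
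\end{prop}

\Pf Take a particle alive at time $u/2$, and let $\si$ be the time of
its next free jump. Put $\de=\sqrt\ep$. By (B), the conditional
probability that $\si\in(u-\de u,u]$ is at most $C\de$, whatever the
age. Suppose $\si\le u-\de u$. By the Dynkin--Lamperti theorem
(\cite{BGT}, Section 8.6), the age of a renewal process at time $t$,
divided by $t$, converges to a law with no atom at $0$. Applied with
$t=u-\si$, this shows that the age at time $u$ is at most
$\ep u\le\de t$ with probability at most $\om(\de)$. \qed

The next coupling is standard for annihilating systems; compare the
tracers of \cite{CRS}.

\begin{prop}\label{defect}
Delete a living particle at a stopping time $s$. At each later time the
old and the new system differ by exactly one particle, the
{\em defect}. It is the deleted particle until that particle is
annihilated. Every jump made in only one of the two systems is a jump
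of the defect. The successive displacements of the defect form (an
initial segment of) an i.i.d.\ sequence with law $p$, independent of
$\FC_s$.
\end{prop}

\Pf When the defect meets a particle $j$ common to both systems, the
two disappear in one system, and $j$ survives in the other. Then $j$
becomes the defect, at the same site. The successive defects form a
monotone chain, so there are finitely many in bounded time. The
identity of the defect is adapted, and the displacement at its next
jump is independent of the past. \qed

\section{The last visitor formula}\label{sec3}

Sums over $s$ will run over the arrival times at the origin. If the
origin is initially occupied, we also include $s=0$ and treat it as a
landing. For a landing at time $s$, let $\SC^s$ be the system with the
landing particle deleted, and let $\tau_s$ be the first arrival at $0$
after $s$ in $\SC^s$. For a collision put $\tau_s=s$.

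The future trajectory of the landing particle is independent of $\FC_s$
and $\SC^s$. Until it meets a particle of $\SC^s$, the true system is
$\SC^s$ plus this particle. So if $s(u)$ is the landing time of the
particle present at $0$ at time $u$, then for bounded $\phi$
\begin{equation}\label{resident}
E[\phi(s(u));\ 0\text{ is occupied at time }u]
=E\sum_{s\le u}\phi(s)\bar F(u-s)\1\{\tau_s>u\}.
\end{equation}

Let $L(u)$ be the time of the last arrival at $0$ in $(0,u]$, with
$L(u)=0$ if there is none. A {\em weight} is a family
$\Phi_s\in[-1,1]$ such that, for a landing, $\Phi_s$ is determined by
$s$, $\FC_s$ and $\SC^s$. A {\em probe} started at time $v$ is an extra
CTRW that stays at $0$ until time $v$, jumps at time $v$, and then
moves freely. It is independent of the system and does not affect it.
Its site after $k$ jumps is denoted by $X_k$. For $1\le\si\le u$ put
\[
\Delta(\si,u)=\sum_{j\ge0:\ \si/2<2^j<u}\rho(2^j)\,n(2^j)^{1-a/2}.
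\]

\begin{prop}\label{last}
(i) For every weight,
\[
\Big|\ga E\sum_{\si<s\le u}\1\{\tau_s>u\}\Phi_s
-E[\Phi_{L(u)};L(u)>\si]\Big|\le C\Delta(\si,u).
\]
(ii) Fix $k$ and a probe started at $v\ge u$. Outside an event of
probability $C\Delta(\si,u)$, the following holds if $L(u)>\si$. The
arrival at $L(u)$ is a landing, and after time $u$ the systems $\SC$
and $\SC^{L(u)}$ have the same arrivals at $0$ and at $X_k$, and the
same particles meet the probe in both.
\end{prop}

\Pf Consider the arrivals in $(2^j,2^{j+1}]\cap(\si,u]$, and put
$K=\lceil n(2^j)^{1/2}\rceil$. Call an arrival {\em bad} if the
arriving particle makes fewer than $K$ further jumps in $\SC$ up to
time $u$. This includes all collisions. Each particle has at most $K$
such arrivals, at all sites together. So their mean number at the
origin is at most $K\rho(2^j)$.

Call a landing at $0$ bad also if the defect created by deleting the
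particle is at $0$ after its $i$th step for some $i\ge K$. By (A) and
Proposition \ref{defect}, this has conditional probability at most
$CK^{-a}$. By \eqref{flux}, the mean number of bad arrivals at $0$ in
our interval is at most $C\rho(2^j)n(2^j)^{1-a/2}$.

If the arrival at $s$ is not bad, the first $K$ steps of the defect are
steps of the particle itself and occur by time $u$. Its later steps
avoid $0$. Hence
\[
\1\{L(u)=s\}=\1\{\tau_s>u\}\,
\1\{\text{the next $K$ free steps of the particle avoid }0\}.
\]
The last event is independent of $(\tau_s,\Phi_s)$ and has probability
$\ga+O(K^{-a})$. Summing over $s$ and $j$ gives (i).

For (ii), call a landing bad in two more cases. The first is that the
defect is at $X_k$ after $i\ge K$ steps. The second is that the
difference between the defect and the probe vanishes after $i\ge K$ of
its steps. By symmetry this difference is also a walk with step law
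$p$, so both events have conditional probability at most $CK^{-a}$. If
no arrival at $0$ in $(\si,u]$ is bad, the conclusion holds. \qed

\begin{theorem}\label{upper}
One has $\rho(t)\le C\bar F(t)$. Consequently $\Lambda(t,2t]\le C$, and
$\sup_u\Delta(\si,u)\to0$ as $\si\to\infty$.
\end{theorem}

\Pf Put $z=n\rho$. Bound the density of particles of age at most
$\ep u$ by Proposition \ref{young}. Bound that of the others by
\eqref{resident} and Proposition \ref{last} (i), with $\si=1$ and
$\Phi=1$. For a suitable fixed $\ep$ and all large $k$ this gives
\[
z(2^k)\le\tfrac12z(2^{k-1})+C+C\sum_{j<k}z(2^j)\,n(2^j)^{-a/2}.
\]
Since $\sum_jn(2^j)^{-a/2}<\infty$, we get
$z(2^k)\le\frac34\max_{j<k}z(2^j)+C'$. So $z(2^k)$ is bounded. As
$\rho$ is decreasing, $z$ is bounded. The rest follows from
\eqref{flux} and the definition of $\Delta$. \qed

\section{Absence of voids and of young collisions}\label{sec4}

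A {\em probe functional} at time $u$ is a function $\Psi$ of the system
of the following kind. It is the probability, with respect to a probe
started at $v\ge u$, of an event determined by the probe, by its
meetings with particles from time $v$ on (including their ages), and by
the arrivals after time $u$ at $0$ and at one site $X_k$.

\begin{theorem}\label{voids}
(i) Almost surely there are infinitely many arrivals at $0$.

(ii) As $u\to\infty$, uniformly over weights and probe functionals,
\begin{align}
\ga E\sum_{s\le u}\1\{\tau_s>u\}\Phi_s&=E\Phi_{L(u)}+o(1),\label{L1}\\
\ga E\sum_{s\le u}\1\{\tau_s>u\}\Psi(\SC^s)&=E\Psi(\SC)+o(1).\label{L2}
\end{align}

(iii) $\lim_{\kappa\to0}\limsup_{t\to\infty}V(\kappa t,t)=0$.
\end{theorem}

\Pf The idea is that unvisited sites keep their old particles. When
these particles finally leave, they visit other unvisited sites.

\Step{1} Let $0\le\si\le t/2$, and let $A$ be the set of sites with no
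arrival in $(\si,3t]$. If $\si=0$, require in addition that the sites
of $A$ be initially empty. Suppose that $P(0\in A)\ge\pi>0$. Put
$K=\lfloor\eta n(t)\rfloor$. For $v\in(t,2t]$ and $1\le k\le K$, let
$\Psi_{v,k}$ be the probability, with respect to a probe started at
$v$, that
\begin{itemize}
\item[(a)] $0\in A$, $X_k\in A$, and $X_i\ne X_k$ for all $i>k$;
\item[(b)] the probe makes $K$ jumps by time $3t$, and meets no
particle from time $v$ to its $K$th jump inclusive.
\end{itemize}
For $k=2j$, symmetry and stationarity give
\[
P(0\in A,\ X_k\in A)=E\Big(\sum_xp_j(x)\1_A(x)\Big)^2\ge\pi^2 .
\]
So (a) has probability at least $\ga\pi^2$.

Let $\de\in(0,1)$ and let $t$ be large. The $K$ jumps take longer than
$\de t$ with probability at most
$KE\min(T,\de t)/(\de t)\le C\eta\de^{-\be}$. A meeting during the
first $K$ jumps and before time $v+\de t$ has probability at most
$K\rho(t)+\Lambda(v,v+\de t]\le C\eta+C\de^\be$. Choosing first $\de$
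and then $\eta=\eta(\pi)$, we obtain
\begin{equation}\label{psi}
E\Psi_{v,k}(\SC)\ge\ga\pi^2/2\qquad(k\text{ even},\ t\ge t(\pi)).
\end{equation}

\Step{2} Suppose a particle lands at $0$ at time $s\le\si$. The density
of the end of its waiting time at $v\in(t,2t]$ is
$f(v-s)\ge c\bar F(t)/t$. Given $v$, its trajectory is a probe for
$\SC^s$. If $\tau_s>\si$ and (a), (b) hold for $\SC^s$, then in the
true system this particle is the first to arrive at $X_k$ after time
$\si$, and it does so in $(t,3t]$. Different $k$ give different sites,
and each site has only one first visitor. Hence
\begin{equation}\label{gain}
V(\si,t)-V(\si,3t)\ge\frac{c\bar F(t)}{t}\int_t^{2t}\sum_{k\le K}
E\sum_{s\le\si}\1\{\tau_s>\si\}\Psi_{v,k}(\SC^s)\,dv .
\end{equation}

\Step{3} Take $\si=0$. Then the expectation in \eqref{gain} equals
$\frac{\theta}{1-\theta}E\Psi_{v,k}(\SC)$, because $\Psi_{v,k}$
vanishes unless the origin is initially empty. Suppose that with
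probability $\pi>0$ the origin is initially empty and never visited.
Then \eqref{psi} and \eqref{gain} give $V(0,t)-V(0,3t)\ge c(\pi)>0$ for
all large $t$, which is impossible. So this event has probability zero.

\Step{4} Let $\SC'$ be the system in which the origin absorbs: its
initial particle is removed, and every trajectory is cut at its first
visit to $0$. Outside the origin, $\SC$ is obtained from $\SC'$ by
adding one piece of trajectory for each departure from $0$, running
until the next visit to $0$. As in Proposition \ref{defect}, adding one
piece creates a single defect, which now disappears on entering $0$. So
each piece changes the number of absorptions by at most one.

If (i) fails, then with positive probability $\SC'$ absorbs finitely
many particles. Hence, with positive probability, it absorbs exactly
the particles starting from some fixed finite set. These particles met
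no living particle before absorption. Delete them from the initial
configuration, together with any particle at $0$. The fate of the
others is unchanged, and the origin is now never visited. Since
$\theta<1$, the resulting event has positive probability. This
contradicts Step 3 and proves (i).

\Step{5} A defect jumps to $0$ only finitely often, so (i) implies that
$\tau_s<\infty$ a.s.\ for every landing. Thus for fixed $\si$ both
$E\sum_{s\le\si}\1\{\tau_s>u\}$ and $P(L(u)\le\si)$ tend to $0$ as
$u\to\infty$. Now (ii) follows from Proposition \ref{last} and Theorem
\ref{upper}.

Finally, apply \eqref{L2} with $u=\si$ in \eqref{gain}, and use
\eqref{psi}. We find that $V(\si,3t)\ge\pi$ implies
$V(\si,t)-V(\si,3t)\ge c(\pi)$, whenever $\si\ge\si(\pi)$ and
$t\ge2\si$. Along $t=2\si3^j$ this can happen at most $1/c(\pi)$ times,
which proves (iii). \qed

\begin{prop}\label{youngcoll}
Fix $0<u_1<u_2$. Let $y_N(\ep)$ be the mean number of collisions at $0$
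during $(u_1N,u_2N]$ in which the particle that is hit has age at most
$\ep N$. Then $\limsup_{N\to\infty}n(N)y_N(\ep)\le\om(\ep)$.
\end{prop}

\Pf Assign each collision to the jumping particle, which is alive at
time $u=u_1N$ and collides only once. By Proposition \ref{young},
particles of age at most $\de N$ at time $u$ contribute at most
$\om(\de)\bar F(N)$.

An older particle, say at the origin, landed at some $s<u-\de N$ with
$\tau_s>u$. The end $v\in(u,u_2N]$ of its waiting time has density at
most $C_\de\bar F(N)/N$. The particle must then jump, by time $u_2N$,
onto a particle of $\SC^s$ of age at most $\ep N$. Let $\Psi_v$ be the
probability that a probe started at $v$ does this. The probe makes on
average at most $n(u_2N)$ jumps, so Proposition \ref{young} gives
\[
E\Psi_v(\SC)\le n(u_2N)\,\om(\ep)\rho(u/2)\le\om(\ep).
\]
By \eqref{L2}, the older particles contribute at most
$C_\de\bar F(N)(\om(\ep)+o(1))$. Let $N\to\infty$, then $\ep\to0$, and
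then $\de\to0$. \qed

\section{The conditional Poisson law of visits}\label{sec5}

From now on $N\to\infty$ is the time scale, $n=n(N)$ and
$s_N=N/\log N$. Let $\tilde P$ and $\tilde E$ denote conditioning on
$\FC_{s_N}$. Define random measures on $(0,\infty)$ by
\[
M_x(I)=\ga\,\tilde E\,\#\{\text{arrivals at $x$ at times in }NI
\text{ later than }s_N\},\qquad M=M_0 .
\]
They are absolutely continuous and stationary in $x$. By \eqref{flux}
and Theorem \ref{upper}, $\limsup EM(u,u+r]\le C(r/u)^\be$.

The next proof compares the system with free walks over short intervals
and uses a variance bound. This idea goes back to \cite{BK}.

\begin{prop}\label{poisson}
For every compact interval $I\subset(0,\infty)$,
\[
E\,\big|\tilde P(\text{no arrival at $0$ during }NI)-e^{-M(I)}\big|\to0 .
\]
\end{prop}

\Pf Divide $I$ into finitely many intervals $J$ of equal length
$\de\le1$. Let the particles alive at the beginning of $NJ$ move freely
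throughout $NJ$. This adds only jumps made after annihilation. Their
mean number per site, summed over $J$, is at most
$\rho(N\inf I)n(\de N)\le C\de^\be$. So it suffices to prove the
statement with these free arrivals in place of the true ones, both in
the event and in $M$, and then to let $\de\to0$.

Condition on the past at the beginning of $NJ$. Let $h_i$ be the
probability that the living particle $i$ jumps to $0$ during $NJ$, and
let $W_J=\sum_ih_i$. If the particle is at $y$, then, whatever its age,
\[
h_i\le H(y)=\sum_{k\ge1}w_kp_k(y),\qquad
w_k=P(T_1+\dots+T_{k-1}\le N),
\]
where the $T_j$ are independent copies of $T$. As $w_k\le1$ and
$\sum w_k\le n$, condition (A) gives
\[
\sum_yH(y)^2=\sum_{j,k}w_jw_kp_{j+k}(0)\le C\sum_kw_kk^{-a}\le Cn^{1-a}.
\]
So $E\sum_ih_i^2\to0$, and the conditional probability $\prod(1-h_i)$
of no free arrival in $NJ$ is $e^{-W_J}+o(1)$ in $L^1$.

Under $\tilde P$, the variable $W_J$ is a square integrable function of
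the independent future trajectories of the particles alive at $s_N$.
Deleting one of these particles changes $W_J$ by at most the value of
$H$ at the position of the defect. The Efron--Stein inequality
\cite{ES} bounds the conditional variance by the expected sum of the
squares of these changes. Hence
\[
E(W_J-\tilde EW_J)^2\le\rho(s_N)\sum_yH(y)^2\le Cn^{-a}\log N\to0 .
\]
Conditioning successively, from the last $J$ to the first, we see that
the $\tilde P$-probability of no free arrival in $NI$ is
$\exp(-\sum_J\tilde EW_J)+o(1)$ in $L^1$.

It remains to identify $\tilde EW_J$. Let $e_i$ be the conditional mean
number of free jumps of particle $i$ to $0$ during $NJ$. Then
$h_i\ge\ga e_i$. The mean number of distinct sites reached in $k$ steps
is at most $\ga k+Ck^{1-a}$. So by Jensen's inequality
$E\sum_i(h_i-\ga e_i)\le\rho(N\inf I)\,Cn^{1-a}\to0$. \qed

\begin{prop}\label{orderly}
Let a compact subinterval of $(0,\infty)$ be divided into intervals $J$
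of length $\de$. Then
$\limsup_N\sum_JE[M(J)\min(1,M(J))]\le C\de^\be$.
\end{prop}

\Pf We have $x\min(1,x)\le3(x-1+e^{-x})$ for $x\ge0$. By Proposition
\ref{poisson} and \eqref{L1},
\begin{align*}
E[M(J)-1+e^{-M(J)}]
&=\ga\Lambda(NJ)-P(\text{an arrival at $0$ in }NJ)+o(1)\\
&=\ga E\sum_{s\in NJ}\1\{\tau_s\le N\sup J\}+o(1).
\end{align*}
Each term counted here is either a collision or a landing that leads to
a collision in $NJ$ with conditional probability at least
$\bar F(\de N)$. The mean number of collisions at $0$ in all the $NJ$
together is at most $C\bar F(N)$. This gives the bound. \qed

\section{The nonlinear fractional equation and its stability}\label{sec6}

Put $\nu(r)=\be r^{-1-\be}$, $\mu=-\nu'$ and $\bar m(u)=\be/(2u)$.
Define
\[
g_u(r)=1-e^{-M(u-r,u]},\qquad \bar g_u(r)=1-(1-r/u)^{\be/2}
\qquad(0<r<u),
\]
and $g_u(r)=\bar g_u(r)=1$ for $r\ge u$. Thus $\bar g$ corresponds to
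the measure $\bar m(u)du$. This measure solves the spatially
homogeneous kinetic equation
\begin{equation}\label{star}
\int_0^\infty\mu(r)\big(r\bar m(u)-\bar g_u(r)\big)dr
+\bar m(u)\int_0^\infty\nu(r)\bar g_u(r)\,dr=0 .
\end{equation}
To check this, take $u=1$ by scaling and write $b=\be/2$. Integration
by parts shows that the second integral is
\begin{equation}\label{cbeta}
c_\be=b\int_0^1r^{-\be}(1-r)^{b-1}dr
=\frac{\Gamma(1-\be)\Gamma(1+b)}{\Gamma(1+b-\be)},
\end{equation}
and that the first is
\[
b\int_0^\infty\nu(r)\big(1-\1_{r<1}(1-r)^{b-1}\big)dr
=\frac{\Gamma(1-\be)\Gamma(1+b)}{\Gamma(b-\be)}=(b-\be)c_\be .
\]
So the left side of \eqref{star} is $(2b-\be)c_\be=0$.

\begin{theorem}\label{stab}
For every compact interval $I\subset(0,\infty)$,
$E|M(I)-\int_I\bar m|\to0$.
\end{theorem}

\Pf Time is measured in units of $N$. All estimates are made on a fixed
compact subinterval of $(0,\infty)$, and $\|\cdot\|$ denotes the
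expectation of the $L^1$ norm on it. Limits are taken in the order
$N\to\infty$, $\de\to0$, $\ep\to0$.

\Step{1} {\em Exact balance equations.} Put
$\nu_\ep(r)=\nu(\max(r,\ep))$ and
\[
\la=\int_0^\infty\nu_\ep(r)\,dr=\int_\ep^\infty r\mu(r)\,dr .
\]
Split the density of $T/N$ as
\[
Nf(Nr)=\psi(r)+\ell(r)/n,\qquad \ell(r)=\min(nNf(Nr),\nu(\ep)).
\]
Using extra randomness, mark each waiting time {\em short} or
{\em long} according to this decomposition. By (B), $\ell\to\nu_\ep$ in
$L^1$ and uniformly away from $0$, so $\la_N=\int\ell\to\la$. For large
$N$ the function $\psi\ge0$ is supported in $[0,2\ep]$, and
\begin{equation}\label{short}
\int\psi=1-\la_N/n,\qquad n\int r\psi(r)\,dr\le C\ep^{1-\be}.
\end{equation}

Let $D_x$ be $\ga$ times the $\tilde P$-intensity of departures from
$x$. Then
\begin{equation}\label{MD}
M_x=\sum_yp(x-y)D_y .
\end{equation}
We drop the index $x=0$. A particle at $0$ is called long or short
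according to its current waiting time. Multiply each of the following
quantities by $\ga n$:
\begin{itemize}
\item the $\tilde P$-probability that a long particle is at $0$, giving
$\varrho^\circ(u)$;
\item the $\tilde P$-intensity of departures of long particles, giving
$R^\circ(u)du$;
\item the $\tilde P$-intensities of collisions in which a long,
respectively short, particle is hit, giving $B$ and $Y$;
\item the $\tilde P$-intensity of the scheduled departure times of the
short particles that are hit, giving $Y'$.
\end{itemize}
The landings have intensity $(M-(B+Y)/n)/\ga$. Therefore
\begin{align}
d\varrho^\circ&=\la_N\big(M-(B+Y)/n\big)-R^\circ du-B,\label{bal1}\\
D&=\psi*\big(M-(B+Y)/n\big)+(R^\circ du-Y')/n.\label{bal2}
\end{align}
By Theorem \ref{upper}, the mean of $\varrho^\circ$ and the mean mass
of $B$ are bounded. By Proposition \ref{youngcoll}, the mean masses of
$Y$ and $Y'$ are at most $\om(\ep)+o(1)$.

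\Step{2} {\em Closure.} Put
\[
\varrho(u)=\int_0^\infty\nu_\ep(r)g_u(r)\,dr\in[0,\la],\qquad
R(u)=\int_\ep^\infty\mu(r)g_u(r)\,dr .
\]
We claim that
\begin{equation}\label{closure}
\|\varrho^\circ-\varrho\|+\|R^\circ-R\|\to0 .
\end{equation}
The landings before $s_N$ contribute to the means of $\varrho^\circ(u)$
and $R^\circ(u)$ at most $C_\ep(V(s_N,Nu)+o(1))$, by \eqref{L1}. This
tends to $0$ by Theorem \ref{voids} (iii). As in \eqref{resident}, the
later landings contribute
\[
\ga\tilde E\sum_{s_N<s\le Nu}\1\{\tau_s>Nu\}\,\chi(u-s/N),
\]
where $\chi(r)=\int_r^\infty\ell$ for $\varrho^\circ$, and $\chi=\ell$
for $R^\circ$. Apply \eqref{L1}, including in the weight an arbitrary
$\FC_{s_N}$-measurable sign. It shows that this expression is
$\tilde E\chi(\xi)+o(1)$ in $L^1$, where $\xi=u-L(Nu)/N$.

Since $\limsup P(\xi\le r)\le Cr^\be$, we may replace $\ell$ by
$\nu_\ep$. By Proposition \ref{poisson},
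$\tilde P(\xi\le r)-g_u(r)\to0$ in $L^1$ for every $r$. Integration by
parts now gives convergence in $L^1$ for each $u$. The means are
bounded uniformly in $u$, again by \eqref{L1}, so \eqref{closure}
follows.

Differentiating
$\varrho(u)=\la-\int_0^u\nu_\ep(u-s)e^{-M(s,u]}ds$ gives the exact
identity
\[
d\varrho=(\la-\varrho)M-R\,du .
\]
Comparing it with \eqref{bal1} and using \eqref{closure}, we obtain
\begin{equation}\label{coll}
E\Big|\int\phi\,d(B-\varrho M)\Big|\to0
\end{equation}
for every smooth $\phi$ of compact support in $(2\ep,\infty)$.

\Step{3} {\em Smoothing in time.} Let a superscript $\de$ denote
convolution with a smooth probability density supported in
$[-\de,\de]$. We claim that
\begin{equation}\label{eq}
D^\de=(1-\varrho/n)\,\psi*M^\de+(R+\EC)/n,\qquad
\limsup_{\de\to0}\limsup_{N\to\infty}\|\EC\|\le\om(\ep).
\end{equation}
Convolve \eqref{bal2} with the smoothing density. The terms with $Y$
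and $Y'$ are put into $\EC$. By \eqref{short},
$\|\psi*B^\de-B^\de\|$ and $\|\psi*M^\de-M^\de\|$ tend to $0$. By
\eqref{closure} and \eqref{coll}, we may replace $(R^\circ)^\de$ by
$R^\de$, and $B^\de$ by $(\varrho M)^\de$.

It remains to bound $R^\de-R$ and $(\varrho M)^\de-\varrho M^\de$. From
their definitions, $R$ and $\varrho$ oscillate on an interval $J$ by at
most $C_\ep(|J|+\min(1,M(J)))$. So $\|R^\de-R\|\le C_\ep\de$. Moreover
\[
\|(\varrho M)^\de-\varrho M^\de\|
\le C_\ep\de+C_\ep\sum_JE[M(J)\min(1,M(J))],
\]
where $J$ runs over two grids of mesh $8\de$, shifted by $4\de$ from
each other. Proposition \ref{orderly} now gives \eqref{eq}.

Define $\bar\varrho$ and $\bar R$ in the same way as $\varrho$ and $R$,
with $\bar g$ in place of $g$. By \eqref{short},
$n(\bar m-\psi*\bar m)=\la_N\bar m+O(\ep^{1-\be})$. By \eqref{star},
$\la\bar m-\bar R+\bar\varrho\bar m=O(\ep^{1-\be})$. Hence
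\begin{equation}\label{eqbar}
\bar m=(1-\bar\varrho/n)\,\psi*\bar m+(\bar R+\bar\EC)/n,\qquad
\limsup_N\|\bar\EC\|\le C\ep^{1-\be}.
\end{equation}

\Step{4} {\em The $L^1$ inequality.} Let
$w(u)=E|M^\de(u)-\bar m(u)|$. This function does not depend on $\ep$.
By \eqref{MD} and stationarity, $w\le E|D^\de-\bar m|$. This is the
step at which the spatial variable disappears. Subtract \eqref{eqbar}
from \eqref{eq}, and use $0\le1-\varrho/n\le1$ and
$\psi*\bar m\to\bar m$. We get
\begin{equation}\label{kato}
n(w-\psi*w)\le E|R-\bar R-\bar m(\varrho-\bar\varrho)|
+E|\EC|+|\bar\EC|+o(1).
\end{equation}
The first term on the right is at most
\begin{equation}\label{kernel}
\int_0^u\big|\mu(r)\1_{r>\ep}-\bar m(u)\nu_\ep(r)\big|\;
E|g_u(r)-\bar g_u(r)|\,dr .
\end{equation}
Two facts about this expression are essential. First,
\begin{equation}\label{pos}
\mu(r)-\bar m(u)\nu(r)
=\nu(r)\Big(\frac{1+\be}{r}-\frac{\be}{2u}\Big)>0\qquad(r<u).
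\end{equation}
Second, by the concavity of $1-e^{-x}$,
\[
|g_u(r)-\bar g_u(r)|\le q_u(r)\Big|M(u-r,u]-\int_{u-r}^u\bar m\Big|,
\qquad q_u(r)=\frac{\bar g_u(r)}{\int_{u-r}^u\bar m}\le1 .
\]

Given any sequence $N\to\infty$, choose a subsequence, and then a
sequence $\de\to0$, along which $w(u)du$ converges vaguely in the
iterated limit to a measure $e$ on $(0,\infty)$. The bounds on $EM$
show that $e$ has no atoms, that $e(u,2u)\le C$ for all $u$, and that
along the subsequence
\[
\limsup E\Big|M(I)-\int_I\bar m\Big|\le e(I)
\]
for compact intervals $I$. So it suffices to prove that $e=0$.

Integrate \eqref{kato} against $\phi\ge0$ in $C_c^\infty(0,\infty)$. By
\eqref{short}, the left side gives
$\la\int\phi\,de+O(\ep^{1-\be})$ in the limit. In \eqref{kernel} we can
pass to the limit by Fatou's lemma, as $|g-\bar g|\le1$. The range
$r<\ep$ contributes at most $C\nu(\ep)\ep^2=O(\ep^{1-\be})$. Thus
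$\int_\ep^\infty Q_r\,dr\le\om(\ep)$, where
\[
Q_r=r\mu(r)\int\phi\,de-\int_r^\infty\phi(u)
\big(\mu(r)-\bar m(u)\nu(r)\big)q_u(r)\,e(u-r,u)\,du .
\]
As $q_u(r)=1+O(r)$, Fubini's theorem shows that $Q_r=O(r^{-\be})$ when
$r\to0$. Letting $\ep\to0$, we conclude that
\begin{equation}\label{ineq}
\int_0^\infty Q_r\,dr\le0\qquad\text{for all such }\phi .
\end{equation}

\Step{5} {\em The maximum principle.} Inequality \eqref{ineq} is linear
in $e$ and is preserved by dilations of time. Average $e$ over
dilations with a smooth compactly supported weight. We may then assume
that $e(du)=z(\log u)\bar m(u)du$, where $z\ge0$ and all its
derivatives are bounded. For such $e$, inequality \eqref{ineq} holds
pointwise in $u$:
\[
\int_0^\infty\Big[r\mu(r)\bar m(u)z(\log u)
-\1_{r<u}\big(\mu(r)-\bar m(u)\nu(r)\big)q_u(r)\,e(u-r,u)\Big]dr\le0 .
\]
Let $Z=\sup z$. Translating $z$ and passing to a limit by the
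Arzel\`a--Ascoli theorem, we may assume that $z(0)=Z$. We have
$q_1(r)e(1-r,1)\le Z\bar g_1(r)$. So at $u=1$, by \eqref{pos} and
\eqref{star},
\begin{align*}
0&\ge Z\int_0^\infty\Big[r\mu(r)\bar m(1)
-\1_{r<1}\big(\mu(r)-\bar m(1)\nu(r)\big)\bar g_1(r)\Big]dr\\
&=Z\int_1^\infty\big(\mu(r)-\bar m(1)\nu(r)\big)dr=\frac{\be Z}{2}.
\end{align*}
Hence $Z=0$ and $e=0$. \qed

\begin{remark}
The strict gain $\be/2$ comes from waiting times longer than the age of
the whole system. Every site has a last visitor, who may still be
there, and this acts as a spatially uniform source.
\end{remark}

\section{Limit theorem for annihilating CTRW}\label{sec7}

\begin{theorem}\label{mainresult}
Assume (A) and (B), and let $\theta\in(0,1)$. Then the following hold
as $t\to\infty$.

(i) The density satisfies
\[
\frac{\rho(t)}{P(T>t)}\to
\frac{\Gamma(1-\be)\,\Gamma(1+\be/2)}{\ga\,\Gamma(1-\be/2)} .
\]

(ii) Given that the origin is occupied at time $t$, the time of the
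last jump of its occupant, divided by $t$, converges in law to the
distribution on $(0,1)$ with density proportional to
$x^{\be/2-1}(1-x)^{-\be}$.

(iii) For every $x\in(0,1)$,
\[
V(xt,t)\to x^{\be/2},\qquad
\Lambda(xt,t]\to\frac{\be}{2\ga}\log\frac1x .
\]
\end{theorem}

\Pf Take $N=t$. Statement (iii) follows from Theorem \ref{stab} and
Proposition \ref{poisson}. It shows that $L(t)/t$ converges in law to
the distribution with density $\frac\be2x^{\be/2-1}$ on $(0,1)$.

Let $\phi$ be continuous on $[0,1]$. Uniformly in $x\le1-\ep$, one has
$n(t)\bar F(t-xt)\to(1-x)^{-\be}$. So \eqref{resident} and \eqref{L1}
give
\begin{multline*}
\ga\,n(t)\,E\big[\phi(s(t)/t);\ 0\text{ is occupied at time }t,\
s(t)\le(1-\ep)t\big]\\
\to\frac\be2\int_0^{1-\ep}\phi(x)\,x^{\be/2-1}(1-x)^{-\be}dx .
\end{multline*}
By Proposition \ref{young} and Theorem \ref{upper}, the particles with
$s(t)>(1-\ep)t$ contribute at most $\om(\ep)$ on this scale. Let
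$\ep\to0$. The choice $\phi=1$ gives $\ga n(t)\rho(t)\to c_\be$, which
is (i) by \eqref{cbeta}. General $\phi$ gives (ii). \qed

\begin{remark}
We have not treated recurrent jump laws, such as the simple walk in
$d\le2$, or the fully occupied initial state. Nor have we treated
coalescence, where deleting a particle can create many defects.
\end{remark}

Theorem \ref{mainresult} can be compared with three natural ways of
carrying the one-particle theory over to reactions. Take
$\bar F(t)\sim ct^{-\be}$. The fractional law of mass action, in which
the Caputo derivative of $\rho$ is proportional to $-\rho^2$, predicts
the order $t^{-\be/2}$. Subordinating the Markov system by a single
hitting time process predicts $t^{-\be}\log t$. By the theorem, both
orders are wrong. The third way, in the spirit of \cite{BKZ}, is to
replace $t$ in $1/(2\ga t)$ by the mean number of jumps of a free
particle. This gives the right order, but underestimates the density by
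the factor
\[
\frac{2\,\Gamma(1+\be/2)}{\Gamma(1-\be/2)\,\Gamma(1+\be)} .
\]
The factor decreases from $2$ to $1$ as $\be$ increases from $0$ to
$1$. So the constant of \cite{BG} and \cite{Ar} is formally recovered
in the limit $\be\to1$.

\end{document}
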